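\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dim}{\mathrm{Dim}_{\mathbb{H}}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multifractality of the PAM via Gaussian concentration]{Multifractality of the parabolic Anderson model in 2D and 3D via Gaussian concentration}
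\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the renormalized solution of the parabolic Anderson model (PAM)
\[
\partial_t u=\sigma\Delta u+u\,\xi,\qquad u(0,\cdot)\equiv1,
\]
with $\xi$ a white noise on $\R^2$ or $\R^3$. Ghosal and Yi computed the macroscopic Hausdorff dimension of the spatial and spatio-temporal peaks of $u$, and the growth of $u$ in space at large fixed times. We give a short proof of these theorems, valid at every positive time. The only input from singular stochastic PDEs is that the mollified solutions converge to a nonzero limit. All tail estimates are derived from a single Lipschitz functional of the noise, by Gaussian concentration and the Cameron--Martin formula.

\medskip
\noindent\emph{Keywords:} Parabolic Anderson model, macroscopic Hausdorff dimension, ground state transform, Gaussian concentration.

\noindent\emph{AMS 2020 subject classification:} Primary 60H15; Secondary 35R60, 60G15.
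\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\in\{2,3\}$ and $\sigma>0$, and let $\xi$ be a white noise on $\R^d$. The parabolic Anderson model (PAM) is the Cauchy problem
\begin{equation}\label{eq:PAM}
\begin{cases}
\partial_t u(t,x)=\sigma\Delta u(t,x)+u(t,x)\xi(x), & t>0,\ x\in\R^d,\\
u(0,x)=1, & x\in\R^d.
\end{cases}
\end{equation}
It is the heat flow of the \emph{Anderson Hamiltonian} $\sigma\Delta+\xi$; see \cite{Kon16} for background. In these dimensions the product $u\xi$ has to be renormalized. This was done on the two-dimensional torus in \cite{Hai14,GIP15}, and on $\R^2$ and $\R^3$ by Hairer and Labb\'e \cite{HL15,HL18}. Their result, recalled in Theorem~\ref{thm:HL}, is the definition of $u$.

Solutions of such equations develop very tall and very sparse peaks. Khoshnevisan, Kim and Xiao \cite{KKX17,KKX18} proposed to measure the set of peaks of a given height by the macroscopic Hausdorff dimension $\Dim$ of Barlow and Taylor \cite{BT89,BT92} (see Appendix~\ref{app:dim}). For the stochastic heat equation on the line they found a continuum of different dimensions, a property they called \emph{multifractality}. Ghosal and Yi \cite{GY23} obtained the corresponding theorems for \eqref{eq:PAM}. The purpose of this paper is to prove their theorems by a short and elementary argument.

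To state the results, put $\theta:=\frac{4-d}{2}$, and for $\alpha,\beta,v,t>0$ consider the sets
\begin{align*}
\cP^d_t(\alpha)&:=\big\{x\in\R^d:\ |x|>1,\ u(t,x)\ge e^{\alpha t(\log|x|)^{1/\theta}}\big\},\\
\cP^d(\beta,v)&:=\big\{(e^{t/v},x)\in(e,\infty)\times\R^d:\ u(t,x)\ge e^{\beta t^{1+1/\theta}}\big\}.
\end{align*}
Here $1/\theta=\frac{2}{4-d}$ and $1+1/\theta=\frac{6-d}{4-d}$. The answer involves the constants
\begin{equation}\label{eq:c}
\fc:=\sigma^{d/2}\fc_d,\qquad
\fc_d:=\frac{8}{d^{d/2}(4-d)^{\theta}\kappa_d^4},\qquad
\kappa_d:=\sup_{0\ne g\in H^1(\R^d)}\frac{\|g\|_4}{\|\nabla g\|_2^{d/4}\|g\|_2^{1-d/4}},
\end{equation}
where $\kappa_d$ is finite by the Gagliardo--Nirenberg inequality.

\begin{theorem}[\bf Spatial multifractality and asymptotics]\label{thm:space}
Let $\alpha>0$. With probability one, for every $t>0$,
\begin{equation}\label{eq:dimspace}
\Dim[\cP^d_t(\alpha)]=(d-\fc\,\alpha^{\theta})\vee0
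\end{equation}
and
\begin{equation}\label{eq:limsup}
\limsup_{|x|\to\infty}\frac{\log_+u(t,x)}{(\log|x|)^{1/\theta}}=\Big(\frac d\fc\Big)^{1/\theta}t.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{GY23}, where $t$ is fixed and assumed to be large. Here there is no restriction on $t$, and the null set does not depend on it. The second result is \cite[Theorem~1.2]{GY23}.

\begin{theorem}[\bf Spatio-temporal multifractality]\label{thm:spacetime}
Let $\beta,v>0$. With probability one,
\begin{equation}\label{eq:dimspacetime}
\Dim[\cP^d(\beta,v)]=(d+1-\fc\,v\beta^{\theta})\vee d.
\end{equation}
\end{theorem}

\begin{remark}[\bf The constant]\label{rem:constant}
In \cite{GY23} the equation is written with $\sigma=\frac12$ and the formulas with $\fc_d$. That constant belongs to the operator $\Delta+\xi$ used in Section~2 there. So the formulas as printed are the case $\sigma=1$ above, and for $\sigma=\frac12$ one has to replace $\fc_d$ by $2^{-d/2}\fc_d$. The factor $\sigma^{d/2}$ is forced by scaling. If $\tilde u$ solves \eqref{eq:PAM} with diffusion coefficient $1$ and noise $\tilde\xi$, and $\ell=\sigma^{-1/\theta}$, then $\tilde u(\ell^{d/2}t,\ell x)$ solves \eqref{eq:PAM} with coefficient $\sigma$ and the white noise $\ell^{d/2}\tilde\xi(\ell\,\cdot)$. As a check, for $d=2$ and $\sigma=\frac12$ we get $d/\fc=2\kappa_2^4$, which is the constant $\chi$ of \cite{KPZ22}.
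\end{remark}

The proof in \cite{GY23} extends to three dimensions the method by which K\"onig, Perkowski and van Zuijlen \cite{KPZ22} found the long-time behavior for $d=2$. It constructs a Feynman--Kac formula for a diffusion with distributional drift by paracontrolled calculus, estimates the transition density of that diffusion, and bounds the enhanced noise on large boxes. It also imports the sharp tails of the top eigenvalue of the Anderson Hamiltonian from Chouk and van Zuijlen \cite{CZ21} and Hsu and Labb\'e \cite{HsL23}, which rest on large deviation principles for the enhanced noise. We use none of these results, and we never construct the limiting operator. Besides the existence of $u$, we need only textbook facts about smooth potentials and the three classical results stated in Appendix~\ref{app:classical}.

\subsection{Proof Ideas}

Both theorems come from the following estimate: the probability that $u(t,\cdot)$ exceeds $e^{st}$ somewhere in a unit cube is $\exp(-(\fc+o(1))s^\theta)$ as $s\to\infty$. We prove it for the mollified potentials $V_\eps$, with bounds that do not depend on $\eps$.

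\textbf{Step 1.} For a smooth potential $V$ with small $L^2$ norm, or more generally with a known $L^2$ norm, the Gagliardo--Nirenberg inequality controls the growth of the solution. The $L^2$ norm of $V_\eps$ diverges. However, a potential of the form $-\sigma\Delta\phi/\phi$ with $\phi$ uniformly close to $1$ is harmless, whatever its size, because dividing the solution by $\phi$ removes it. We therefore measure $V$ on a ball $B$ by its $L^2(B)$ distance $N(V,B)$ to the set of such potentials. Being a distance, $N$ is $1$-Lipschitz, so $N(V_\eps,B)$ has standard Gaussian tails around its median. To bound the median we take for $\phi$ the mollified solution itself, integrated in time:
\[
\phi=\int_{t_1}^{t_2}u_\eps(t,\cdot)\,dt,\qquad
V_\eps+\sigma\frac{\Delta\phi}{\phi}=\frac{u_\eps(t_2,\cdot)-u_\eps(t_1,\cdot)}{\phi}.
\]
The right side contains no derivative, so locally uniform convergence of $u_\eps$ keeps it bounded. This is done in Section~\ref{sec:noise}, and it is all that we need to know about the renormalization.

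\textbf{Step 2.} In Section~\ref{sec:det} we bound the solution for a smooth deterministic potential. The lower bound is the comparison principle. The upper bound, in terms of the numbers $N(V,B)$, is an energy estimate followed by a local maximum estimate. Section~\ref{sec:tails} turns these bounds into tail probabilities for $u$.

\textbf{Step 3.} The dimensions are computed in Sections~\ref{sec:space} and~\ref{sec:spacetime} by the Borel--Cantelli lemma and a counting argument, along the lines of \cite{KKX17,KKX18,GY23}.

\medskip
Most of the tools have been used for related purposes. Conjugating the Anderson Hamiltonian by a positive function underlies \cite{HL15,GUZ20,MZ22,MO23}, where the function is built from explicit stochastic objects, and the ground state is used in this way in \cite{BDM22,Moe25}. Hsu and Labb\'e \cite{HsL26} take the solution of the PAM as the starting point for studying the operator. Applying Borell's inequality to a nonlinear functional that is controlled along Cameron--Martin directions is familiar from rough paths \cite{FO10}. The Gagliardo--Nirenberg problem governs the constant in \cite{Che14,CZ21,HsL23}. The partition of unity in Section~\ref{sec:det} is the IMS localization \cite{Sim83}, used for the PAM in \cite{GK00}. The time-dependent weight is of the kind used in \cite{HL15}, and the local estimate is Moser's \cite{Mos64}. To our knowledge, the functional $N$ and the bound on its median are new.

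\subsection*{Notation}
We write $B(z,r)$ for an open ball, $Q_z:=z+[-\frac12,\frac12]^d$, and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. Constants $C$ may change from line to line. They may depend on $d$, $\sigma$ and parameters that have been fixed, but never on $\eps$, $s$, $n$ or the potential.

\section{Ground state transform \& size of the noise}\label{sec:noise}

In this section we recall the definition of $u$, introduce the functional $N$, and prove that it has Gaussian tails uniformly in the mollification.

By a \emph{potential} we mean a smooth function $V:\R^d\to\R$ of at most linear growth. With $X$ a Brownian motion of generator $\sigma\Delta$, the function
\[
u^V(t,x):=\mathbf E_x\exp\Big(\int_0^tV(X_\tau)\,d\tau\Big)
\]
is the smooth positive solution of $\partial_tu=\sigma\Delta u+Vu$ with initial value $1$. It is the increasing limit, as $R\to\infty$, of the solutions on $B(0,R)$ with initial value $1$ and zero boundary values. The quadratic form of $\sigma\Delta+V$ and its principal Dirichlet eigenvalue on a ball $B$ are
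\[
\cE_V(f):=\int\big(Vf^2-\sigma|\nabla f|^2\big),\qquad
\lambda(V,B):=\sup\{\cE_V(f):f\in H^1_0(B),\ \|f\|_2=1\}.
\]

Fix an even smooth probability density $\eta$ supported in $B(0,1)$, and let $\eta_\eps:=\eps^{-d}\eta(\cdot/\eps)$. Given constants $C_\eps$, set
\[
V_\eps:=\eta_\eps*\xi-C_\eps,\qquad u_\eps:=u^{V_\eps}.
\]
The field $V_\eps$ is stationary and is almost surely a potential.

\begin{theorem}[{\cite[Theorem~4.1]{HL15}, \cite[Theorem~1.1]{HL18}}]\label{thm:HL}
There are constants $C_\eps$ such that, as $\eps\to0$, $u_\eps$ converges in probability, uniformly on compact subsets of $(0,\infty)\times\R^d$. The limit $u$ is the solution of \eqref{eq:PAM}.
\end{theorem}

The references take $\sigma=1$, and the general case follows by the scaling in Remark~\ref{rem:constant}. We will also use that $u$, being a solution with initial value $1$, is not identically zero. For an explicit reference, \cite[Theorem~1]{HsL26} shows that the solution started from a compactly supported $f\in L^2$ equals $e^{-t\mathcal H}f$ for a self-adjoint operator $\mathcal H$. It is thus nonzero if $f\neq0$, and $u$ dominates it if $0\le f\le1$.

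The convergence will enter only through its standard consequence
\begin{equation}\label{eq:portmanteau}
\P(u\in O)\le\liminf_{\eps\to0}\P(u_\eps\in O),
\end{equation}
valid for every subset $O$ of $C((0,\infty)\times\R^d)$ that is open for locally uniform convergence.

\subsection{The functional \texorpdfstring{$N$}{N}}

Fix $K\in(1,2]$. It will be chosen close to $1$ in Section~\ref{sec:tails}.

\begin{definition}\label{def:N}
For a ball $B$ and $V\in L^2(B)$, let
\[
N(V,B):=\inf\Big\{\Big\|V+\sigma\frac{\Delta\phi}{\phi}\Big\|_{L^2(B)}:\ \phi\in C^\infty(\bar B),\ 1\le\phi\le K\Big\}.
\]
\end{definition}

Let $\phi$ be as in the definition and put $q:=V+\sigma\Delta\phi/\phi$. Since $|\nabla(\phi g)|^2=\phi^2|\nabla g|^2+\nabla\phi\cdot\nabla(\phi g^2)$, integration by parts gives the \emph{ground state transform}
\begin{equation}\label{eq:gst}
\cE_V(\phi g)=\int_B\phi^2\big(qg^2-\sigma|\nabla g|^2\big),\qquad g\in H^1_0(B).
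\end{equation}

The constant $\fc$ arises from the following variational problem. For $b>0$,
\begin{equation}\label{eq:Lambda}
\Lambda(b):=\sup_{g\in C_c^\infty(\R^d),\ \|g\|_2=1}\big(b\|g\|_4^2-\sigma\|\nabla g\|_2^2\big)
=\sup_{y>0}\big(b\kappa_d^2y^{d/2}-\sigma y^2\big)=\Big(\frac{b^2}{2\fc}\Big)^{1/\theta}.
\end{equation}
The middle equality holds because $L^2$-preserving dilations leave the quotient in \eqref{eq:c} unchanged and give $\|\nabla g\|_2$ any positive value. The last supremum is attained at $y^\theta=db\kappa_d^2/(4\sigma)$, where it equals $\sigma y^2(4-d)/d$.

\begin{lemma}\label{lem:eigen}
If $V$ is a potential and $N(V,B)<a$, then $\lambda(V,B)\le\Lambda(K^2a)$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\|q\|_{L^2(B)}<a$. For $f\in H^1_0(B)$ and $g=f/\phi$, \eqref{eq:gst} and the Cauchy--Schwarz inequality give
\[
\cE_V(f)\le K^2a\|g\|_4^2-\sigma\|\nabla g\|_2^2\le\Lambda(K^2a)\|g\|_2^2\le\Lambda(K^2a)\|f\|_2^2.\qedhere
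\]
\end{proof}

\subsection{Bound on the noise}

The next proposition is the main point of the paper.

\begin{proposition}[\bf Gaussian tail of $N$]\label{prop:N}
There exist $r,\eps_0\in(0,\frac14]$ and $M>0$, depending on $K$, such that for all $\eps<\eps_0$, $z\in\R^d$ and $a\ge0$,
\[
\P\big(N(V_\eps,B(z,r))>M+a\big)\le\tfrac12e^{-a^2/2}.
\]
\end{proposition}

\begin{proof}
The function $u$ is continuous, nonnegative and not almost surely zero. Hence there are deterministic $0<t_1<t_2$ and $y\in\R^d$ such that $\P(\phi_u(y)>0)>0$, where $\phi_w:=\int_{t_1}^{t_2}w(t,\cdot)\,dt$. Let $O_k$ be the open set of those $w\in C((0,\infty)\times\R^d)$ for which
\[
\max\phi_w<K\min\phi_w\qquad\text{and}\qquad\max|w(t_2,\cdot)-w(t_1,\cdot)|<k\min\phi_w,
\]
all extrema being taken over $\bar B(y,1/k)$. If $\phi_w(y)>0$, then by continuity $w\in O_k$ for all large $k$. So we can fix $k\ge4$ with $2p:=\P(u\in O_k)>0$. By \eqref{eq:portmanteau}, there is $\eps_0\in(0,\frac14]$ such that $\P(u_\eps\in O_k)\ge p$ for $\eps<\eps_0$. Put $r:=1/k$, $B:=B(y,r)$ and $N_\eps:=N(V_\eps,B)$.

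If $u_\eps\in O_k$, then $\phi:=\phi_{u_\eps}/\min_{\bar B}\phi_{u_\eps}$ is allowed in Definition~\ref{def:N}. Integrating the equation for $u_\eps$ over $[t_1,t_2]$ gives
\[
\Big|V_\eps+\sigma\frac{\Delta\phi}{\phi}\Big|=\frac{|u_\eps(t_2,\cdot)-u_\eps(t_1,\cdot)|}{\phi_{u_\eps}}\le k\qquad\text{on }B.
\]
Since $B$ has volume less than $1$, we conclude that $\P(N_\eps\le k)\ge p$.

Now $N(\cdot,B)$ is the distance in $L^2(B)$ to a fixed set, so it is $1$-Lipschitz. Moreover $V_\eps$ is a Gaussian vector in $L^2(B)$, and $\int_BV_\eps f$ has variance $\|\eta_\eps*(f\mathbf 1_B)\|_2^2\le\|f\|_{L^2(B)}^2$. Thus the concentration inequality \eqref{eq:conc} applies to $N_\eps$. The medians of $N_\eps$ are at most $M:=k+\sqrt{2\log(1/p)}$, since otherwise \eqref{eq:conc} would give $\P(N_\eps\le k)\le p/2$. The claim for $z=y$ now follows from \eqref{eq:conc}, and for all $z$ by stationarity.
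\end{proof}

\section{Deterministic bounds for the PAM}\label{sec:det}

Throughout this section $V$ is a deterministic potential. We bound $u^V$ from below by an eigenvalue, and from above by the values of $N$ on a lattice of small balls.

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
For every ball $B$ and every $t>0$, we have $\max_{\bar B}u^V(t,\cdot)\ge e^{t\lambda(V,B)}$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be the principal eigenfunction on $B$, normalized by $\max f=1$. Then $e^{t\lambda(V,B)}f$ solves the equation in $B$, vanishes on $\partial B$, and is at most $1$ at time zero. By the comparison principle it lies below $u^V$.
\end{proof}

\subsection{Upper bound}

We first state the result, and then prove two lemmas that lead to it. Given $r\in(0,\frac14]$, let $\Gamma:=\frac r2\Z^d$. Since $d\le3$, the balls $B(z,r/2)$, $z\in\Gamma$, cover $\R^d$. For $s\ge1$ put
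\begin{equation}\label{eq:az}
a_z(s):=K^{-3}\sqrt{2\fc}\,\big(s+|z|/s^2\big)^{\theta/2}.
\end{equation}

\begin{proposition}\label{prop:upper}
There is $s_0=s_0(K,r,d,\sigma)$ with the following property. If $s\ge s_0$ and $N(V,B(z,r))<a_z(s)$ for all $z\in\Gamma$, then
\[
u^V(t,x)\le e^{st}\qquad\text{for all }t\in[s^{-1/2},s^2]\text{ and }x\in Q_0.
\]
\end{proposition}

\begin{lemma}[\bf Energy estimate]\label{lem:energy}
Let $\mu,T>0$. Suppose that $\cE_V(f)\le\int(\mu+|x|/T)f^2\,dx$ for all compactly supported $f\in H^1(\R^d)$. Then
\[
\big\|e^{-2|\cdot|}u^V(t,\cdot)\big\|_2\le Ce^{(\mu+4\sigma)t},\qquad0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $w$ be the solution on $B(0,R)$ with initial value $1$ and zero boundary values, and let $\psi(t,x):=e^{-(1+t/T)|x|}$. For $t\le T$ we have $|\nabla\psi|\le2\psi$ and $\partial_t\psi=-|x|\psi/T$. Using
\begin{equation}\label{eq:identity}
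\nabla w\cdot\nabla(\psi^2w)=|\nabla(\psi w)|^2-w^2|\nabla\psi|^2,
\end{equation}
we find
\[
\frac12\frac{d}{dt}\|\psi w\|_2^2=\cE_V(\psi w)+\int\big(\sigma|\nabla\psi|^2+\psi\,\partial_t\psi\big)w^2\le(\mu+4\sigma)\|\psi w\|_2^2 .
\]
Hence $\|\psi w(t)\|_2\le\|e^{-|\cdot|}\|_2\,e^{(\mu+4\sigma)t}$. Now use $\psi\ge e^{-2|x|}$ and let $R\to\infty$.
\end{proof}

The second lemma is Moser's local maximum estimate \cite{Mos64}. We include the proof because the equation carries a weight in front of the time derivative, and because we need the dependence on $a$.

\begin{lemma}[\bf Local maximum estimate]\label{lem:moser}
Let $a\ge1$ and let $B$ be a ball with $N(V,B)<a$. If $B(x,1/a)\subset B$ and $t>a^{-2}$, then
\[
u^V(t,x)\le Ca^{d+2}\,\|u^V\|_{L^2((t-a^{-2},t)\times B(x,1/a))}.
\]
\end{lemma}

\begin{proof}
Choose $\phi$ with $\|q\|_{L^2(B)}<a$. The function $w:=u^V/\phi$ satisfies $\phi^2\partial_tw=\sigma\dv(\phi^2\nabla w)+\phi^2qw$ in $B$. So for $p\ge1$ the power $W:=w^p$ satisfies
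\begin{equation}\label{eq:sub}
\phi^2\partial_tW\le\sigma\dv(\phi^2\nabla W)+p\,\phi^2qW .
\end{equation}
For $j\ge0$ let
\[
p_j:=(1+2/d)^j\le2^j,\qquad r_j:=\frac{1+2^{-j}}{2a},\qquad Z_j:=(t-r_j^2,t]\times B(x,r_j).
\]
Take a smooth cutoff $0\le\zeta\le1$ that equals $1$ on $Z_{j+1}$, vanishes near the bottom and the side of $Z_j$, and satisfies $|\nabla\zeta|^2+|\partial_t\zeta|\le C4^ja^2$. Multiply \eqref{eq:sub}, with $p=p_j$, by $\zeta^2W$ and integrate in space. By \eqref{eq:identity} and $1\le\phi\le2$, the function $g:=\zeta W$ satisfies
\[
\frac12\frac{d}{dt}\|\phi g\|_2^2+\sigma\|\nabla g\|_2^2\le4p_ja\|g\|_4^2+C4^ja^2\int_{B(x,r_j)}W^2 .
\]
By \eqref{eq:Lambda}, $8p_ja\|g\|_4^2\le\sigma\|\nabla g\|_2^2+\Lambda(8p_ja)\|g\|_2^2$, and $\Lambda(8p_ja)\le C16^ja^4$ because $2/\theta\le4$. Integrating in time, we obtain
\[
\sup_{t-r_j^2<\tau\le t}\|g(\tau)\|_2^2+\iint_{Z_j}|\nabla g|^2\le C16^ja^4\iint_{Z_j}w^{2p_j}.
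\]
Together with the Gagliardo--Nirenberg inequality \eqref{eq:GN}, this gives
\[
\iint_{Z_{j+1}}w^{2p_{j+1}}\le\iint_{Z_j}g^{2+4/d}\le\Big(C16^ja^4\iint_{Z_j}w^{2p_j}\Big)^{1+2/d}.
\]
In other words, $\|w\|_{L^{2p_{j+1}}(Z_{j+1})}\le(C16^ja^4)^{1/(2p_j)}\|w\|_{L^{2p_j}(Z_j)}$. Since $\sum_j1/(2p_j)=(d+2)/4$ and $\sum_jj/p_j<\infty$, iteration yields $w(t,x)\le Ca^{d+2}\|w\|_{L^2(Z_0)}$. Finally, $w\le u^V\le2w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemma~\ref{lem:eigen} and \eqref{eq:Lambda},
\[
\lambda(V,B(z,r))\le K^{-2/\theta}(s+|z|/s^2)\le s/K+|z|/s^2,\qquad z\in\Gamma.
\]
Choose $\chi\in C_c^\infty(B(0,r))$ whose translates $\chi_z=\chi(\cdot-z)$ satisfy $\sum_{z\in\Gamma}\chi_z^2=1$. Then $\sum_z|\nabla(\chi_zf)|^2=|\nabla f|^2+f^2\sum_z|\nabla\chi_z|^2$, and the last sum is bounded by periodicity. So for compactly supported $f\in H^1(\R^d)$,
\[
\cE_V(f)\le\sum_{z\in\Gamma}\cE_V(\chi_zf)+C\|f\|_2^2\le\int\big(s/K+C+|x|/s^2\big)f^2\,dx.
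\]
Lemma~\ref{lem:energy} with $T=s^2$ now shows that $\|u^V(t,\cdot)\|_{L^2(B(0,2))}\le Ce^{(s/K+C)t}$ for $t\le s^2$.

Let $x\in Q_0$ and $t\in[s^{-1/2},s^2]$, and pick $z\in\Gamma$ with $|x-z|<r/2$. Then $|z|\le1$. For large $s$ we have $a_z(s)\le s$, $B(x,1/s)\subset B(z,r)$ and $t>s^{-2}$. Lemma~\ref{lem:moser} with $a=s$ therefore gives
\[
u^V(t,x)\le Cs^{d+2}e^{(s/K+C)t}.
\]
Because $K>1$ and $t\ge s^{-1/2}$, the right side is at most $e^{st}$ once $s$ is large.
\end{proof}

\section{Tail probabilities of the PAM}\label{sec:tails}

We now combine Sections~\ref{sec:noise} and~\ref{sec:det}. The two propositions below are all that the rest of the paper uses about $u$. In each proof, once $K$ has been chosen, $r$, $\eps_0$ and $M$ are those of Proposition~\ref{prop:N}.

\begin{proposition}[\bf Left tail]\label{prop:left}
Let $\fc'>\fc$. There is $s_0$ such that for all $s\ge s_0$ and all finite nonempty $A\subset\Z^d$,
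\[
\P\Big(\max_{z\in A}\max_{x\in Q_z}u(t,x)<e^{st}\text{ for some }t>0\Big)\le\exp\big(-|A|\,e^{-\fc's^\theta}\big).
\]
\end{proposition}

\begin{proof}
Choose $K$ with $K^6\fc<\fc'$, and let $B:=B(0,r)$. We first show that for $s\ge s_0$, and $\eps$ small depending on $s$,
\begin{equation}\label{eq:eigtail}
\P(\lambda(V_\eps,B)\ge s)\ge e^{-\fc's^\theta}.
\end{equation}
Let $b:=K\sqrt{2\fc}$, so that $\Lambda(b)>1$. Pick $g_1\in C_c^\infty(\R^d)$ with $\|g_1\|_2=1$ and $b\|g_1\|_4^2-\sigma\|\nabla g_1\|_2^2\ge1$. For large $s$ the function $g:=s^{d/4}g_1(\sqrt s\,\cdot)$ is supported in $B$, and
\[
\|g\|_2=1,\qquad bs^{\theta/2}\|g\|_4^2-\sigma\|\nabla g\|_2^2\ge s.
\]
We shift the noise by
\[
h:=a\,g^2/\|g\|_4^2,\qquad\text{where }a:=K^2(bs^{\theta/2}+M+2).
\]
Note that $\|h\|_2=a$. Take $\eps<\eps_0$ so small that $h_\eps:=\eta_\eps*h$ satisfies $\|h_\eps-h\|_2\le1$.

Suppose that $N(V_\eps,B)\le M$, and choose $\phi$ such that $q=V_\eps+\sigma\Delta\phi/\phi$ has $\|q\|_{L^2(B)}\le M+1$. By \eqref{eq:gst},
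\begin{align*}
\cE_{V_\eps+h_\eps}(\phi g)&=\int_B\phi^2\big(hg^2+(q+h_\eps-h)g^2-\sigma|\nabla g|^2\big)\\
&\ge\big(a-K^2(M+2)\big)\|g\|_4^2-K^2\sigma\|\nabla g\|_2^2\ \ge\ K^2s\ \ge\ s\|\phi g\|_2^2.
\end{align*}
Thus $\lambda(V_\eps+h_\eps,B)\ge s$ on the event $\{N(V_\eps,B)\le M\}$, which has probability at least $\frac12$. Also $\P(\xi(h)>a)<\frac14$, since $\xi(h)/a$ is standard normal. The Cameron--Martin formula \eqref{eq:CM} gives
\[
\P(\lambda(V_\eps,B)\ge s)=\E\big[e^{-\xi(h)-a^2/2};\ \lambda(V_\eps+h_\eps,B)\ge s\big]\ge\tfrac14e^{-a-a^2/2}.
\]
Since $a^2/2\sim K^6\fc s^\theta$ as $s\to\infty$, this proves \eqref{eq:eigtail}.

The eigenvalue $\lambda(V_\eps,B(z,r))$ depends only on the noise in $B(z,\frac12)$. So these eigenvalues, for $z\in\Z^d$, are independent and identically distributed. By Lemma~\ref{lem:lower}, the event in the statement can occur for $u_\eps$ only if $\lambda(V_\eps,B(z,r))<s$ for all $z\in A$. This has probability at most $(1-e^{-\fc's^\theta})^{|A|}$. The event corresponds to an open set of functions, so \eqref{eq:portmanteau} finishes the proof.
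\end{proof}

\begin{proposition}[\bf Right tail]\label{prop:right}
Let $0<\fc'<\fc$. There is $s_0$ such that for all $s\ge s_0$ and $y\in\Z^d$, the event
\[
G_y(s):=\big\{u(t,x)>e^{st}\text{ for some }t\in[s^{-1/2},s^2]\text{ and }x\in Q_y\big\}
\]
has probability at most $e^{-\fc's^\theta}$.
\end{proposition}

\begin{proof}
This event also corresponds to an open set of functions. By \eqref{eq:portmanteau} and stationarity, it suffices to prove the bound for $u_\eps$ with $\eps<\eps_0$, and for $y=0$. Choose $K$ with $K^{-9}\fc>\fc'$. For large $s$ we have $a_z(s)>M+a_z(s)/K$ for all $z\in\Gamma$. By Propositions~\ref{prop:upper} and~\ref{prop:N}, the probability in question is then at most
\[
\sum_{z\in\Gamma}\P\big(N(V_\eps,B(z,r))\ge a_z(s)\big)\le\sum_{z\in\Gamma}\exp\Big(-K^{-8}\fc\,\big(s+|z|/s^2\big)^\theta\Big).
\]
For each integer $k\ge0$, at most $Cs^{2d}(k+1)^d$ points $z\in\Gamma$ satisfy $k\le|z|/s^2<k+1$. Moreover $(s+k)^\theta\ge K^{-1}s^\theta+(1-K^{-1})k^\theta$. The sum is therefore at most $Cs^{2d}\exp(-K^{-9}\fc s^\theta)$, which is less than $e^{-\fc's^\theta}$ for large $s$.
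\end{proof}

\section{Spatial multifractality and asymptotics: Proof of Theorem~\ref{thm:space}}\label{sec:space}

\subsection{Proof of the lower bound in Theorem~\ref{thm:space}}

For $\gamma\in(0,1)$, let $\cC_n(\gamma)$ be the family of those cubes $e^{\gamma n}(j+[0,1)^d)$, $j\in\Z^d$, that are contained in $[e^{n-1},e^n)^d$. We call them \emph{cells}. The next proposition gives the lower bounds in both theorems.

\begin{proposition}\label{prop:cells}
Let $0<b<d\gamma<d$. Almost surely, the following holds for all large $n$. For every cell $I\in\cC_n(\gamma)$ and every $t>0$, there is $x\in I$ with
\[
\log u(t,x)\ge t\,(bn/\fc)^{1/\theta}.
\]
\end{proposition}

\begin{proof}
Choose $\fc'>\fc$ with $b':=b\fc'/\fc<d\gamma$. There are at most $e^{dn}$ cells, and for large $n$ each contains at least $\frac12e^{d\gamma n}$ of the cubes $Q_z$, $z\in\Z^d$. By Proposition~\ref{prop:left} with $s=(bn/\fc)^{1/\theta}$, the claim fails for a given large $n$ with probability at most $e^{dn}\exp(-\frac12e^{(d\gamma-b')n})$. This is summable, and the Borel--Cantelli lemma applies.
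\end{proof}

To prove the lower bound in \eqref{eq:dimspace}, we may assume $\fc\alpha^\theta<d$. Take $\fc\alpha^\theta<b<d\gamma<d$. For large $n$, every point $x$ of a cell in $\cC_n(\gamma)$ satisfies
\[
\alpha(\log|x|)^{1/\theta}\le\alpha(n+1)^{1/\theta}\le(bn/\fc)^{1/\theta}.
\]
So almost surely, for all large $n$ and all $t>0$, the set $\cP^d_t(\alpha)$ meets every cell. Lemma~\ref{lem:dimlower}(a) gives $\Dim[\cP^d_t(\alpha)]\ge d-d\gamma$. Now let $d\gamma\downarrow\fc\alpha^\theta$ along a sequence. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:space}}\label{subsec:spaceupper}

Let $0<b<\fc\alpha^\theta$. Choose $\alpha'\in(0,\alpha)$ and $\fc'\in(0,\fc)$ with $\fc'(\alpha')^\theta\ge b$, and put $s_z:=\alpha'(\log|z|)^{1/\theta}$. Let $E$ be the union of the cubes $Q_z$, over those $z\in\Z^d$ with $|z|\ge2$ for which $G_z(s_z)$ occurs. By Proposition~\ref{prop:right},
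\begin{equation}\label{eq:Gz}
\P(G_z(s_z))\le C|z|^{-b}.
\end{equation}
Given $t>0$, for all large $|z|$ we have $t\in[s_z^{-1/2},s_z^2]$, and $\alpha(\log|x|)^{1/\theta}>s_z$ on $Q_z$. Therefore
\begin{equation}\label{eq:bounded}
\cP^d_t(\alpha)\setminus E\ \text{ is bounded for every }t>0.
\end{equation}
If $b<d$, then \eqref{eq:Gz} and Lemma~\ref{lem:dimupper} give $\Dim[E]\le d-b$ almost surely. Bounded sets do not affect the dimension, so the same bound holds for all the sets $\cP^d_t(\alpha)$. Letting $b\uparrow(\fc\alpha^\theta)\wedge d$ along a sequence completes the proof of \eqref{eq:dimspace}. \qed

\subsection{Proof of the spatial asymptotics}

If $\fc\alpha^\theta<d$, then almost surely all the sets $\cP^d_t(\alpha)$ have positive dimension, and so they are unbounded. If $\fc\alpha^\theta>d$, take $b\in(d,\fc\alpha^\theta)$ in Section~\ref{subsec:spaceupper}. The bound \eqref{eq:Gz} is then summable over $z$, so $E$ is almost surely bounded. By \eqref{eq:bounded}, all the sets $\cP^d_t(\alpha)$ are bounded as well. Applying these two statements to rational $\alpha$ proves \eqref{eq:limsup}. \qed

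\section{Spatio-temporal multifractality: Proof of Theorem~\ref{thm:spacetime}}\label{sec:spacetime}

\subsection{Proof of the lower bound in Theorem~\ref{thm:spacetime}}

We first show that the dimension is at least $d$. Let $\gamma\in(0,1)$, and apply Proposition~\ref{prop:cells} with $b=d\gamma/2$ at the time $t=v\log3$. For large $n$ we have $(bn/\fc)^{1/\theta}\ge\beta t^{1/\theta}$, so $\cP^d(\beta,v)$ meets $\{3\}\times I$ for every $I\in\cC_n(\gamma)$. By Lemma~\ref{lem:dimlower}(b), its dimension is almost surely at least $d-d\gamma$. Let $\gamma\downarrow0$.

It remains to treat the case $b:=\fc v\beta^\theta<1$. Take $\gamma\in(b/d,1)$. If $k\in[e^{n-1},e^n)$ is an integer and $t=v\log k$, then
\[
\beta t^{1/\theta}\le\beta(vn)^{1/\theta}=(bn/\fc)^{1/\theta}.
\]
By Proposition~\ref{prop:cells}, almost surely for all large $n$, the set $\cP^d(\beta,v)$ meets $\{k\}\times I$ for all such $k$ and all $I\in\cC_n(\gamma)$. By Lemma~\ref{lem:dimlower}(c), its dimension is at least $d+1-d\gamma$. Let $d\gamma\downarrow b$. \qed

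\subsection{Proof of the upper bound in Theorem~\ref{thm:spacetime}}

Let $0<b<(\fc v\beta^\theta)\wedge1$. Choose $\beta'\in(0,\beta)$ and $\fc'\in(0,\fc)$ with $\fc'v(\beta')^\theta\ge b$, and put $s_k:=\beta'(v\log k)^{1/\theta}$. If $k$ is large and $|e^{t/v}-k|\le\frac12$, then $\beta t^{1/\theta}>s_k$. We also have $t\in[s_k^{-1/2},s_k^2]$, because $1/\theta\ge1$. So for large $k$, the set $\cP^d(\beta,v)$ can meet the unit cube $[k-\frac12,k+\frac12]\times Q_z$ only if $G_z(s_k)$ occurs.

By Proposition~\ref{prop:right}, this cube is therefore met with probability at most $Ck^{-b}$, for all $k\ge1$ and $z\in\Z^d$. Cubes with $k\le0$ are never met. Since $b<1$,
\[
\sum_{1\le k\le e^n+1}\ \sum_{\|z\|_\infty\le e^n+1}Ck^{-b}\le Ce^{(d+1-b)n}.
\]
Lemma~\ref{lem:dimupper}, applied to the union of the cubes that are met, gives $\Dim[\cP^d(\beta,v)]\le d+1-b$ almost surely. Letting $b\uparrow(\fc v\beta^\theta)\wedge1$ completes the proof of \eqref{eq:dimspacetime}. \qed

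\appendix

\section{Classical results}\label{app:classical}

\noindent\textbf{Gaussian concentration} \cite{Bor75,Led96}. Let $Y$ be a Gaussian vector in a separable Hilbert space $H$, with $\mathrm{Var}\langle Y,f\rangle\le\|f\|_H^2$ for all $f\in H$. Let $F:H\to\R$ be $1$-Lipschitz, and let $m$ be a median of $F(Y)$. Then for all $a\ge0$,
\begin{equation}\label{eq:conc}
\P(F(Y)>m+a)\le\tfrac12e^{-a^2/2},\qquad\P(F(Y)<m-a)\le\tfrac12e^{-a^2/2}.
\end{equation}

\noindent\textbf{Cameron--Martin formula} \cite{Bog98}. For $h\in L^2(\R^d)$ and measurable $F\ge0$,
\begin{equation}\label{eq:CM}
\E[F(\xi)]=\E\big[F(\xi+h)\,e^{-\xi(h)-\|h\|_2^2/2}\big].
\end{equation}

\noindent\textbf{Gagliardo--Nirenberg inequalities} \cite{Nir59}. For $d\in\{2,3\}$ we have $\kappa_d<\infty$, and
\begin{equation}\label{eq:GN}
\int|g|^{2+4/d}\le C\,\|\nabla g\|_2^2\,\|g\|_2^{4/d},\qquad g\in H^1(\R^d).
\end{equation}

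\section{Macroscopic Hausdorff dimension}\label{app:dim}

\subsection{Definition}

For $n\ge1$ let $\dS_n:=[-e^n,e^n)^m\setminus[-e^{n-1},e^{n-1})^m\subset\R^m$. For $E\subset\R^m$ and $\rho>0$, put
\[
\nu^n_\rho(E):=\inf\sum_i(\ell_i/e^n)^\rho,
\]
where the infimum is over finite covers of $E\cap\dS_n$ by cubes $x_i+[0,\ell_i)^m\subset\dS_n$ with $\ell_i\ge1$. Following \cite{BT89,BT92,KKX17},
\[
\Dim[E]:=\inf\Big\{\rho>0:\sum_{n\ge1}\nu^n_\rho(E)<\infty\Big\}.
\]
The dimension is monotone in $E$ and is unchanged when a bounded set is added or removed.

\subsection{Two counting bounds}

The following lemmas are standard; compare \cite[Section~4]{BT92} and \cite[Section~4]{KKX17}. The cells $\cC_n(\gamma)$ were defined in Section~\ref{sec:space}.

\begin{lemma}\label{lem:dimlower}
Let $\gamma\in(0,1)$. Suppose that one of the following holds for all large $n$ and all $I\in\cC_n(\gamma)$:
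\begin{enumerate}
\item[(a)] $E\subset\R^d$ meets $I$;
\item[(b)] $E\subset\R^{1+d}$ meets $\{3\}\times I$;
\item[(c)] $E\subset\R^{1+d}$ meets $\{k\}\times I$ for every integer $k\in[e^{n-1},e^n)$.
\end{enumerate}
Then $\Dim[E]\ge\rho$, where $\rho=d-d\gamma$ in cases \textup{(a)} and \textup{(b)}, and $\rho=d+1-d\gamma$ in case \textup{(c)}.
\end{lemma}

\begin{proof}
Select one point of $E$ in each of the listed sets. For large $n$ this gives at least $e^{\rho n}/C$ points, all in $\dS_n$. Let $1\le\ell\le2e^n$, so that $\ell e^{-\gamma n}\le2\ell^{1-\gamma}$. A cube of side $\ell$ in $\R^d$ meets at most $(2+\ell e^{-\gamma n})^d\le4^d\ell^{d-d\gamma}$ cells, and an interval of length $\ell$ contains at most $2\ell$ integers. Hence in each case a cube of side $\ell$ contains at most $C\ell^\rho$ selected points. Every cover of $E\cap\dS_n$ thus has $\sum_i\ell_i^\rho\ge e^{\rho n}/C$, which means that $\nu^n_\rho(E)\ge1/C$. Finally, $\nu^n_{\rho'}(E)\ge2^{\rho'-\rho}\nu^n_\rho(E)$ for $\rho'\le\rho$, since $\ell_i\le2e^n$. So $\sum_n\nu^n_{\rho'}(E)=\infty$ for all $\rho'\le\rho$.
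\end{proof}

\begin{lemma}\label{lem:dimupper}
Let $J$ be a random subset of $\Z^m$, and let $E:=\bigcup_{z\in J}(z+[-\frac12,\frac12]^m)$. Suppose that $\rho>0$ and that $J_n:=\#\{z\in J:\|z\|_\infty\le e^n+1\}$ satisfies $\E J_n\le Ce^{\rho n}$ for all $n$. Then $\Dim[E]\le\rho$ almost surely.
\end{lemma}

\begin{proof}
The shell $\dS_n$ is a union of $3^m-1$ half-open boxes whose sides are all at least $1$. So the part of any unit cube that lies in $\dS_n$ can be covered by a bounded number of half-open unit cubes contained in $\dS_n$. It follows that $\nu^n_{\rho'}(E)\le Ce^{-\rho'n}J_n$. For $\rho'>\rho$, the sum over $n$ of the right side has finite expectation.
\end{proof}

\end{document}
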